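\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}

\title[Dirac eigenvalues and arbitrary conformal factors]{Eigenvalue estimates for Dirac operators with arbitrary conformal factors: two-sided bounds and sharp distortion}
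\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C27; 35P15, 30C62, 42B20}
\keywords{Dirac operator, conformal class, eigenvalue estimates, Riesz transform, quasiconformal maps}

\begin{document}

\begin{abstract}
We study Dirac eigenvalues on a closed spin manifold when the metric runs over a conformal class, with no bounds on the curvature or on the conformal factor. From the density and the flatness of the conformal factor on disjoint sets we form a sequence of concentration numbers. The $k$-th positive and the $k$-th negative eigenvalue are comparable in absolute value with the reciprocal of the $k$-th number, uniformly in $k$ and in the metric. On the two-sphere this describes the spectrum of every metric up to absolute constants. As an application, we find the sharp law for bi-Lipschitz changes of the metric on the two-sphere: if $K^{-1}g\le g'\le Kg$, then the normalized eigenvalues $\Lambda_k=\lambda_k\sqrt{\Area/k}$ satisfy $C_K^{-1}\Lambda_k(g)^{1/K}\le\Lambda_k(g')\le C_K\Lambda_k(g)^K$. Both exponents are optimal for every $K>1$ and every $k$.
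\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Estimating Dirac eigenvalues by geometric data is a classical subject of spin geometry; an account is given in the book \cite{Gi}. Much of it concerns the metrics $g=V^2g_0$ in a fixed conformal class on an $N$-dimensional manifold. By results of J.~Lott \cite{Lo} and B.~Ammann \cite{Am}, the first positive eigenvalue, multiplied by $\Vol(g)^{1/N}$, is bounded away from zero on such a class. Explicit bounds are due to O.~Hijazi \cite{Hij} and, on the two-sphere, to C.~B\"ar \cite{Ba1}. The minimization of higher eigenvalues is studied in \cite{KMP}, \cite{Mar}.

For an individual metric these bounds can be far from the truth. B.~Ammann and P.~Jammes \cite{AJ} showed that the normalized first eigenvalue is unbounded in every conformal class. Hijazi's bound by the conformal Laplacian can also be off by an arbitrary factor \cite{Ed}. Upper bounds have been obtained from maps to spheres and from derivatives of the conformal factor, see \cite{VW}, \cite{AF}, \cite{Ba2}, and comparison theorems under pointwise curvature inequalities were proved recently in \cite{QSW}. These results do not combine into matching estimates for general metrics.

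Two questions with classical answers for the Laplacian have thus, to our knowledge, remained open for the Dirac operator, even for the first eigenvalue on the two-sphere. The first is to find a geometric quantity comparable with the eigenvalue, as the isocapacitary constant of V.~Maz'ya \cite{Maz} is for the Laplacian. The second is to determine how far the eigenvalues can move when $g$ is replaced by a metric $g'$ with
\begin{equation}\label{eq:bilip}
K^{-1}g\le g'\le Kg .
\end{equation}
For the Laplacian on functions and on forms they change by a factor depending only on $K$ and the dimension, see J.~Dodziuk \cite{Do}. That variational argument does not apply here, because the Dirac operator is not semibounded and the quadratic form of its square contains derivatives of the metric. The perturbation theorem of \cite{BMR} requires bounds on the geometry and on the gradient of the perturbation.

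In this paper we answer the first question for all eigenvalues in every conformal class, and the second for all eigenvalues on the two-sphere.

In Sect.~2 we reduce the problem to an integral operator in $L^2(V\,dv_{g_0})$ whose kernel is odd to leading order. Cancellation is essential for such kernels. It is measured by the flatness coefficients of Jones, David and Semmes, and we recall the theorems of D.~D\k{a}browski and X.~Tolsa \cite{DT} and of D.~Girela-Sarri\'on \cite{GS} which express operator norms through these coefficients. In Sect.~3 we define the concentration numbers $z_k$ of a measure, by optimizing over $k$ disjoint sets, and establish their properties.

The two-sided estimates $|\lambda_{\pm k}|\simeq 1/z_k$ are proved in Sect.~4, Theorems \ref{thm:sphere} and \ref{thm:general}. The main task is to pass from norms to individual eigenvalues; a qualitative predecessor is C.~Puliatti's compactness criterion for the Cauchy transform \cite{Pu}. For the upper bound on the integral operator we stop at the variable scale where a set function reaches a given level, and for the lower bound we use trial functions with disjoint supports. Both devices are known from two-sided estimates for Schr\"odinger operators, see \cite{Fe}, \cite{KS} and, for the capacitary version based on the Otelbaev function, \cite{NR}. Since our operator is nonlocal and indefinite, disjoint trial functions control only \emph{sums} of its eigenvalues. We recover single eigenvalues by proving that $z_k$ always decays more slowly than $1/k$, by a fixed power.

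Sect.~5 treats the second question. The natural guess, that eigenvalues change by a bounded factor under \eqref{eq:bilip}, is false for every $K>1$. The correct statement is the power law of Theorem \ref{thm:distortion}, with optimal exponents $K$ and $1/K$. Its proof combines Theorem \ref{thm:sphere} with the area distortion theorem of K.~Astala \cite{As}. In Sect.~6 we compare our estimates with the known ones. In particular, we describe all sequences of metrics which exhibit the Ammann--Jammes phenomenon, and show that no invariant stable under \eqref{eq:bilip} can answer the first question.

We do not look for sharp multiplicative constants. The distortion theorem is proved for the two-sphere only, where there is one conformal class up to diffeomorphism and there are no harmonic spinors. In general the dimension of the kernel can jump under small changes of the metric \cite{Hit}, and then no such law holds for the lowest eigenvalues.

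\section{Notations and setting}

\subsection{Main notations}
The dimension $N\ge2$ is fixed. The relation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on $N$. All sets are Borel. Cubes are half-open with edges parallel to the axes, $\ell(Q)$ is the side of $Q$, and $cQ$ is the concentric cube of side $c\ell(Q)$. The symbol $\one_F$ denotes the indicator of $F$ and also multiplication by it.

For a compact operator $T$ we denote by $s_1(T)\ge s_2(T)\ge\dots$ its singular values and by $\|T\|_1$ their sum. If $T$ is self-adjoint, $e_1(T)\ge e_2(T)\ge\dots$ are its positive eigenvalues, completed by zeros if necessary. The sum $\sum_{j\le k}s_j(T)$ is a norm, bounded by $\min\{k\|T\|,\|T\|_1\}$. For self-adjoint $T$ and orthonormal $f_1,\dots,f_k$ we have Ky Fan's inequality
\begin{equation}\label{eq:KyFan}
\sum_{j\le k}\langle Tf_j,f_j\rangle\le\sum_{j\le k}e_j(T).
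\end{equation}

A measure $\mu=V\,dx$ on $\R^N$ is called \emph{admissible} if $V\ge0$ is bounded and compactly supported. Our constants never depend on the bound or on the support. The operator with kernel $H$ in $L^2(\mu)$ is $f\mapsto\int H(\cdot,y)f(y)\,d\mu(y)$. If $\mu$ is admissible and $|H(x,y)|\lesssim|x-y|^{1-N}$, this operator is compact and is the norm limit of its truncations $T_\varepsilon$ to $|x-y|>\varepsilon$. Kernels may be matrices, of a size bounded in terms of $N$.

\subsection{Singular integrals and flatness of measures}
For an admissible measure $\nu$, set
\[
\theta_\nu(x,r)=\frac{\nu(B(x,r))}{r^{N-1}},\qquad
\theta(\nu)=\sup_{x,r}\theta_\nu(x,r),
\]
\[
\beta_\nu(x,r)^2=\inf_{\Pi}\frac1{r^{N+1}}\int_{B(x,r)}\dist(y,\Pi)^2\,d\nu(y),
\]
where $\Pi$ runs over affine hyperplanes. Taking $\Pi\ni x$ shows that $\beta_\nu^2\le\theta_\nu$. The \emph{Jones--Wolff energy} of $\nu$ is
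\[
\Ec(\nu)=\int\!\!\int_0^\infty\beta_\nu(x,r)^2\,\theta_\nu(x,r)\,\frac{dr}{r}\,d\nu(x).
\]
The \emph{Riesz transform} $R=(R_1,\dots,R_N)$ is the operator with kernel $(x-y)/|x-y|^N$. A \emph{standard odd kernel} is a kernel $H(x-y)$, where $H\in C^2(\R^N\setminus\{0\})$ is odd and $|\nabla^jH(z)|\le|z|^{1-N-j}$ for $j=0,1,2$. We use the following known results.

\begin{proposition}\label{prop:known}
Let $\nu$ be admissible and let $T$ be an operator in $L^2(\nu)$ with a standard odd kernel. Then
\begin{align}
\Ec(\nu)&\lesssim\|R(1)\|_{L^2(\nu)}^2+\theta(\nu)^2\,\nu(\R^N),\label{eq:DT}\\
\sup_{\varepsilon>0}\|T_\varepsilon(1)\|^2_{L^2(\nu)}&\lesssim\Ec(\nu)+\theta(\nu)^2\,\nu(\R^N),\label{eq:GS}\\
\|T\|&\lesssim\theta(\nu)+\sup_{\varepsilon,Q}\ \nu(Q)^{-1/2}\,\|T_\varepsilon(\one_Q)\|_{L^2(\nu|_Q)},\label{eq:T1}
\end{align}
where $Q$ runs over all cubes of positive measure.
\end{proposition}

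Inequality \eqref{eq:DT} is \cite[Theorem 1.1]{DT}; the planar case is due to J.~Azzam and X.~Tolsa \cite{AT}. Inequality \eqref{eq:GS} is the Main Lemma of \cite{GS}. Inequality \eqref{eq:T1} is the non-homogeneous $T1$ theorem of F.~Nazarov, S.~Treil and A.~Volberg \cite{NTV}, see also \cite[Chapter 9]{To}.

\subsection{Formulation of the problem}
Let $(X,g_0)$ be a closed $N$-dimensional Riemannian spin manifold with volume measure $dv_0$ and Dirac operator $D_0$. Let $g=V^2g_0$, where $V$ is smooth and positive. We list the non-zero eigenvalues of $D_g$, with multiplicity, as
\[
\dots\le\lambda_{-2}(g)\le\lambda_{-1}(g)<0<\lambda_1(g)\le\lambda_2(g)\le\dots
\]
Under the usual isometric identification of the spinor bundles one has \cite{Hit}, \cite{Gi}
\begin{equation}\label{eq:cov}
D_g\bigl(V^{-\frac{N-1}2}\psi\bigr)=V^{-\frac{N+1}2}D_0\psi .
\end{equation}
Let $\mathcal G$ be the operator equal to zero on $\ker D_0$ and to $D_0^{-1}$ on the orthogonal complement. Let $G(x,y)$ be its kernel with respect to $dv_0$, and let $T_gf=\mathcal G(Vf)$. Thus $T_g$ is the compact self-adjoint operator with kernel $G$ in $L^2(V\,dv_0)$.

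\begin{proposition}\label{prop:reduction}
With $h=\dim\ker D_0$,
\[
e_{k+h}(\pm T_g)\le|\lambda_{\pm k}(g)|^{-1}\le e_k(\pm T_g),\qquad k\ge1 .
\]
\end{proposition}

\begin{proof}
The map $f\mapsto V^{-(N-1)/2}f$ is unitary from $L^2(V\,dv_0)$ to $L^2(dv_g)$. By \eqref{eq:cov} it transforms $V^{-1}D_0$ into $D_g$. If $f$ is orthogonal to $\ker D_0$ in $L^2(V\,dv_0)$, then $Vf$ is orthogonal to $\ker D_0$ in $L^2(dv_0)$, and so $V^{-1}D_0T_gf=f$. Hence the inverse of $V^{-1}D_0$ on the complement of its kernel is the compression of $T_g$ to a subspace of codimension $h$. The claim follows by interlacing.
\end{proof}

Let $\alpha_1,\dots,\alpha_N$ be Hermitian matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$, such that $-i\alpha\cdot\nabla$ is the Euclidean Dirac operator. Its fundamental solution is
\[
\Gamma(z)=\frac{i}{|S^{N-1}|}\,\frac{\alpha\cdot z}{|z|^N}.
\]
The operator $\mathcal G$ is a classical pseudodifferential operator of order $-1$, whose principal symbol is inverse to that of $D_0$. In a chart, with spinors trivialized by an orthonormal frame, we therefore have, locally uniformly,
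\begin{equation}\label{eq:Green}
\begin{gathered}
G(x,y)=\Gamma\bigl(L(x)(x-y)\bigr)+O\bigl(|x-y|^{\frac32-N}\bigr),\\
|\partial_y^\gamma G(x,y)|\le C_\gamma|x-y|^{1-N-|\gamma|};
\end{gathered}
\end{equation}
see \cite[Chapter 7]{Ta}. Here $L(x)$ is the smooth invertible matrix of the dual coframe. The exponent $\frac32-N$ leaves room for a logarithm when $N=2$.

For the conformal class of the round sphere the reduction is exact.

\begin{proposition}\label{prop:sphere}
Let $g$ be conformal to the round metric on $S^N$, and write $g=V^2|dx|^2$ in stereographic coordinates. Then $D_g$ is invertible, and $D_g^{-1}$ is unitarily equivalent to the operator with kernel $\Gamma(x-y)$ in $L^2(\R^N,V\,dx)$.
\end{proposition}

\begin{proof}
The round sphere has no harmonic spinors, so $D_g$ is invertible by \eqref{eq:cov}. We use the same unitary map as before, now with the Euclidean metric as $g_0$. For $f\in C_0^\infty(\R^N)$ put $\psi=\Gamma*(Vf)$. By \eqref{eq:cov},
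\[
D_g\bigl(V^{-\frac{N-1}2}\psi\bigr)=V^{-\frac{N-1}2}f
\]
away from the pole. At infinity $\psi=O(|x|^{1-N})$ and $V$ has order $|x|^{-2}$. So the spinor $V^{-(N-1)/2}\psi$ is bounded near the pole. In dimension $N\ge2$ a point is removable for bounded solutions of a first order equation, and hence the equation holds on $S^N$. Such $f$ are dense, which proves the statement.
\end{proof}

\section{The concentration numbers. Definition and main properties}

\begin{definition}
Let $\mu=V\,dx$ with $V\ge0$ locally bounded. For a bounded set $E$ with $\mu(E)>0$ put
\[
Z_\mu(E)=\frac{\mu(E)}{(\diam E)^{N-1}}+\left(\frac{\Ec(\mu|_E)}{\mu(E)}\right)^{1/2},
\]
and put $Z_\mu(E)=0$ if $\mu(E)=0$. The \emph{concentration numbers} of $\mu$ are
\[
z_k(\mu)=\sup\Bigl\{\min_{1\le i\le k}Z_\mu(E_i):\ E_1,\dots,E_k\text{ bounded and pairwise disjoint}\Bigr\}.
\]
\end{definition}

The sequence $z_k(\mu)$ is non-increasing, and $z_k(c\mu)=cz_k(\mu)$. Since $Z_{\mu|_F}(E)\le Z_\mu(E\cap F)$, with equality if $E\subset F$, we have
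\begin{equation}\label{eq:restrict}
z_k(\mu|_F)\le z_k(\mu),\qquad z_k(\mu)=\lim_{r\to\infty}z_k(\mu|_{B(0,r)}),
\end{equation}
and $z_1(\mu|_F)=\sup_{E\subset F}Z_\mu(E)$. Taking for $E$ the intersections of $F$ with balls gives
\begin{equation}\label{eq:thetaZ}
\theta(\mu|_F)\le2^{N-1}z_1(\mu|_F).
\end{equation}
Finally, by definition,
\begin{equation}\label{eq:pigeon}
\min_{i\le k}z_1(\mu|_{F_i})\le z_k(\mu)\qquad\text{for disjoint }F_1,\dots,F_k .
\end{equation}

In the rest of this section $\mu$ is admissible. We denote by $\Phi_\mu(F)$ the norm of the Riesz transform in $L^2(\mu|_F)$. It increases with $F$. The next lemma puts Proposition \ref{prop:known} into the form we need. The bound for $\theta$ is due to G.~David \cite{Da}.

\begin{lemma}\label{lem:norm}
For every set $F$,
\[
\theta(\mu|_F)\lesssim\Phi_\mu(F)\simeq z_1(\mu|_F).
\]
If $T$ has a standard odd kernel, then $\|\one_FT\one_F\|\lesssim\Phi_\mu(F)$.
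\end{lemma}

\begin{proof}
Let $\nu=\mu|_F\ne0$. Choose a ball $B$ of radius $r$ with $\nu(B)\ge\frac12\theta(\nu)r^{N-1}$. A ball of radius $r/4$ has measure at most $\frac12\nu(B)$. Therefore the pairs $(x,y)\in B\times B$ with $|x-y|\ge r/4$ have measure at least $\frac12\nu(B)^2$. Divide $B$ into boundedly many pieces of diameter at most $r/100$. There are two pieces $P,P'$ and a unit vector $u$ such that $\nu(P)\nu(P')\gtrsim\nu(B)^2$ and $u\cdot(x-y)\ge r/5$ on $P\times P'$. Testing $u\cdot R$ on their indicators gives
\[
\Phi_\mu(F)\gtrsim r^{1-N}\bigl(\nu(P)\nu(P')\bigr)^{1/2}\gtrsim\theta(\nu).
\]
For $E\subset F$, this bound and \eqref{eq:DT}, applied to $\mu|_E$, yield $Z_\mu(E)\lesssim\Phi_\mu(E)\le\Phi_\mu(F)$.

Conversely, let $z=z_1(\mu|_F)$. By \eqref{eq:thetaZ} and \eqref{eq:GS}, applied to $\nu|_Q$, we have $\|T_\varepsilon(\one_Q)\|^2_{L^2(\nu|_Q)}\lesssim z^2\nu(Q)$ for every cube $Q$. Now \eqref{eq:T1} gives $\|\one_FT\one_F\|\lesssim z$. In particular $\Phi_\mu(F)\lesssim z$.
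\end{proof}

The following lemma is a special case of the known subadditivity of such norms, see \cite{To}. We include a short proof.

\begin{lemma}\label{lem:subadd}
If $F$ is covered by disjoint cubes $Q_1,\dots,Q_n$, then
\[
\Phi_\mu(F)\lesssim n^2\max_i\Phi_\mu(F\cap Q_i).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\one_{F\cap Q_i}R\one_{F\cap Q_j}$ for $i\neq j$. The two cubes are separated by a hyperplane. We may assume that it is $\{x_N=0\}$, with $Q_i$ above it. For $x_N>0>y_N$, the Fourier transform of the Riesz kernel in the first $N-1$ variables is $m(\xi)e^{-|\xi|x_N}e^{-|\xi||y_N|}$ with $m$ bounded. So the operator factorizes as $P_i\,m(D)\,P_j^*$, where $P_i:L^2(\R^{N-1})\to L^2(\mu|_{F\cap Q_i})$ is the Poisson extension to the appropriate half-space. By the Carleson embedding theorem and Lemma \ref{lem:norm},
\[
\|P_i\|^2\lesssim\theta(\mu|_{F\cap Q_i})\lesssim\Phi_\mu(F\cap Q_i),
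\]
and the same holds for $j$.
\end{proof}

Next we give a bound for $z_1$ which involves only the masses of cubes.

\begin{lemma}\label{lem:Wolff}
Let $p$ be a probability measure on $\R^N$, and let $\omega$ be a non-decreasing function on $[0,1]$ with $\omega(0)=0$. Suppose that
\[
\mu(Q)\le\omega(p(Q))\,\ell(Q)^{N-1}
\]
for all cubes $Q$ of the standard dyadic lattice. Then $z_1(\mu)^2\lesssim\sum_{j\ge0}\omega(2^{-j})^2$.
\end{lemma}

\begin{proof}
Let $E$ be bounded and $\nu=\mu|_E$. The first term of $Z_\mu(E)$ is $\lesssim\omega(1)$. For the second, $\beta_\nu^2\le\theta_\nu$ implies
\[
\Ec(\nu)\lesssim\sum_Q\frac{\nu(3Q)^2\,\nu(Q)}{\ell(Q)^{2N-2}}\lesssim\sum_Q\frac{\nu(Q)^3}{\ell(Q)^{2N-2}},
\]
with sums over the lattice. Cubes with $p(Q)=0$ contribute nothing. Let $\mathcal D_j$ consist of the cubes with $2^{-j-1}<p(Q)\le2^{-j}$. No cube of $\mathcal D_j$ contains two disjoint cubes of $\mathcal D_j$. Hence $\mathcal D_j$ splits into nested chains whose unions are disjoint. A chain with union $U$ has at most one cube of each size, so it contributes at most
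\[
\sum_{\ell\in2^{\mathbb Z}}\frac{\min\{\nu(U),\ \omega(2^{-j})\ell^{N-1}\}^3}{\ell^{2N-2}}\lesssim\omega(2^{-j})^2\,\nu(U).
\]
Summing over the chains and over $j$ gives $\Ec(\nu)\lesssim\mu(E)\sum_j\omega(2^{-j})^2$.
\end{proof}

\begin{corollary}\label{cor:LN}
If $\mu=V\,dx$ and $\theta(\mu)\le\vartheta$, where $\vartheta>0$, then
\[
z_1(\mu)\lesssim\vartheta\,\log^{1/2}\Bigl(2+\frac{\|V\|_{L^N}}{\vartheta}\Bigr),\qquad z_k(\mu)\lesssim k^{-1/N}\|V\|_{L^N}.
\]
\end{corollary}

\begin{proof}
Let $p$ be proportional to $V^Ndx$. By H\"older's inequality, Lemma \ref{lem:Wolff} applies with $\omega(t)=\min\{\vartheta,\|V\|_{L^N}t^{1/N}\}$. This gives the first bound and also $z_1(\mu)\lesssim\|V\|_{L^N}$. Among $k$ disjoint sets there is one, $E$, with $p(E)\le1/k$. The last inequality, applied to $\mu|_E$, gives the second bound.
\end{proof}

\section{Eigenvalues in a conformal class. Estimates}

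\subsection{Trees of cubes associated with a measure}
Let $\mu$ be admissible and supported in a cube $Q_0$. In this subsection dyadic cubes are those obtained from $Q_0$ by repeated bisection. Fix $k\ge1$ and $t>z_k(\mu)$. A dyadic cube is \emph{heavy} if it contains a set $E$ with $Z_\mu(E)>t$. It is \emph{branching} if at least two of its children are heavy.

\begin{lemma}\label{lem:tree}
There are finitely many heavy cubes, and the ancestors of a heavy cube are heavy. Any family of disjoint heavy cubes has fewer than $k$ members, and there are fewer than $k$ branching cubes. If a dyadic cube $Q$ is not heavy, then
\begin{equation}\label{eq:light}
\mu(Q)\lesssim t\,\ell(Q)^{N-1},\qquad\Phi_\mu(Q)\lesssim t .
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
\mu(Q_0)\lesssim k^{1/N}z_k(\mu)\,\ell(Q_0)^{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:norm} and Schur's test, $Z_\mu(E)\lesssim\|V\|_\infty\diam E$, so small cubes are not heavy. The bound on disjoint families follows from $t>z_k(\mu)$. The heavy cubes thus form a finite tree, possibly empty, with fewer than $k$ leaves and hence fewer than $k$ branching vertices. The bounds \eqref{eq:light} follow from the definition and Lemma \ref{lem:norm}.

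The maximal non-heavy cubes partition $Q_0$. At most $\min\{2^Nk,2^{jN}\}$ of them have side $2^{-j}\ell(Q_0)$. Summing \eqref{eq:light} over them and letting $t\downarrow z_k(\mu)$ gives \eqref{eq:mass}.
\end{proof}

We consider operators of the following class.

\begin{condition}\label{cond}
The operator $T$ in $L^2(\mu)$ has a kernel $H$ such that, for some $A\ge1$,
\[
|\partial_y^\gamma H(x,y)|\le A|x-y|^{1-N-|\gamma|},\qquad x\ne y,\quad|\gamma|\le N+1,
\]
and $\|\one_FT\one_F\|\le A\,\Phi_\mu(F)$ for all sets $F$.
\end{condition}

The next lemma is the main technical step. Splitting a kernel into separated blocks and expanding each block in a Fourier series is a standard device, see \cite{RS}.

\begin{lemma}\label{lem:main}
If $\mu$ is admissible and $T$ satisfies Condition \ref{cond}, then for all $k\ge1$
\begin{equation}\label{eq:main}
\sum_{j\le k}s_j(T)\lesssim A\,k\,z_k(\mu),\qquad\|T\|\lesssim A\,k^{3/4}z_k(\mu).
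\end{equation}
\end{lemma}

\begin{proof}
We may take $A=1$. Put $s=N-1$. It suffices to prove \eqref{eq:main} with $t$ in place of $z_k(\mu)$. If there are no heavy cubes, then $\|T\|\lesssim t$ by \eqref{eq:light}. So let $Q_0$ be heavy.

\textbf{The decomposition.} Call a dyadic cube $Q$ \emph{active} if $5Q$ contains a heavy cube of side $\ell(Q)$. Heavy cubes are active, the parent of an active cube is active, and there are finitely many active cubes. The maximal inactive cubes form a partition $\mathcal W$ of $Q_0$. For an active cube $Q$ we write, summing over its children $Q'$,
\[
\one_QT\one_{3Q}=\sum_{Q'}\one_{Q'}T\one_{3Q'}+S_Q,\qquad S_Q=\sum_{Q'}\one_{Q'}T\one_{3Q\setminus3Q'} .
\]
Starting from $T=\one_{Q_0}T\one_{3Q_0}$, we arrive at
\begin{equation}\label{eq:decomp}
T=\sum_{P\in\mathcal W}\one_PT\one_{3P}+\sum_{Q\text{ active}}S_Q .
\end{equation}

\textbf{The first sum.} If $P\in\mathcal W$, no dyadic cube of side $\ell(P)$ in $3P$ is heavy. By \eqref{eq:light} and Lemma \ref{lem:subadd}, $\|\one_PT\one_{3P}\|\le\Phi_\mu(3P)\lesssim t$.

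The cubes $3P$ have bounded overlap. Indeed, suppose that $P,P'\in\mathcal W$, $3P\cap3P'\ne\varnothing$ and $\ell(P')\le\ell(P)/16$. The parent $\widehat P'$ of $P'$ is active and $5\widehat P'\subset5P$. So $5P$ contains a heavy cube smaller than $P$, and with it the ancestor of that cube of side $\ell(P)$. This is impossible since $P$ is inactive. Thus a point lies in cubes $3P$ of at most four sizes. As the cubes $P$ are disjoint, the first sum in \eqref{eq:decomp} has norm $\lesssim t$.

\textbf{The operators $S_Q$.} For $x\in Q_0$ define the local scale
\[
\delta(x)=\min\{\ell(Q):\ Q\text{ active},\ x\in3Q\}.
\]
For active $Q$ put
\[
a_Q=\ell(Q)^{-s/2}\int_{3Q}\delta^{-s/2}\,d\mu,\qquad
\|f\|_Q^2=\int_{3Q}\Bigl(\frac{\delta}{\ell(Q)}\Bigr)^{s/2}|f|^2\,d\mu .
\]
Since $\delta\le\ell(Q)$ on $3Q\cap Q_0$, summing a geometric series gives $\sum_Q\|f\|_Q^2\lesssim\|f\|^2$. The kernel of $S_Q$ is supported in $3Q\times3Q$ and is $\lesssim\ell(Q)^{-s}$ in absolute value. By the Cauchy--Schwarz inequality, $|\langle S_Qf,f'\rangle|\lesssim a_Q\|f\|_Q\|f'\|_Q$. Hence, for any family $\mathcal F$ of active cubes,
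\begin{equation}\label{eq:Schur}
\Bigl\|\sum_{Q\in\mathcal F}S_Q\Bigr\|\lesssim\max_{Q\in\mathcal F}a_Q .
\end{equation}

We also need the trace norm. The operator $S_Q$ is a sum of boundedly many blocks $\one_PT\one_{P'}$, where $P,P'\subset3Q$ have side $\ell(Q)/2$ and $P'\cap3P=\varnothing$. Multiply $H(x,\cdot)$ by a cut-off which equals $1$ on $P'$ and is supported inside $2P'$, and expand the product in a Fourier series on $2P'$. For $x\in P$, the coefficient with index $n\in\mathbb Z^N$ is $\lesssim\ell(Q)^{-s}(1+|n|)^{-N-1}$. Each term of the series defines an operator of bounded rank. Therefore
\begin{equation}\label{eq:trace}
\|S_Q\|_1\lesssim\ell(Q)^{-s}\mu(3Q)\le a_Q .
\end{equation}

\textbf{The numbers $a_Q$.} Let $b_j(Q)$ be the number of heavy cubes of side $2^{-j}\ell(Q)$ contained in $9Q$. Let $x\in3Q\cap Q_0$ and $\delta(x)=r=2^{-j}\ell(Q)$. Then $x\in7P$ for a heavy cube $P$ of side $r$, and $P\subset9Q$. The dyadic cube of side $r/2$ containing $x$ is inactive, hence not heavy. So the set of such $x$ is covered by at most $14^Nb_j(Q)$ cubes of measure $\lesssim tr^s$ each. Consequently
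\begin{equation}\label{eq:aQ}
a_Q\lesssim t\sum_{j\ge0}2^{-js/2}\,b_j(Q).
\end{equation}
By Lemma \ref{lem:tree}, $b_j(Q)\le\min\{k,9^N2^{jN}\}$. Thus $a_Q\lesssim t\,k^{1-\frac{s}{2N}}\le t\,k^{3/4}$, and \eqref{eq:Schur} proves the second inequality in \eqref{eq:main}.

For the first one, note that $b_0(Q)\le9^N$. The increment $b_{j+1}(Q)-b_j(Q)$ is at most $2^N$ times the number of branching cubes of side $2^{-j}\ell(Q)$ in $9Q$. So \eqref{eq:aQ} implies
\[
a_Q\lesssim t\,(1+w_Q),\qquad
w_Q=\sum_{\substack{P\text{ branching}\\ P\subset9Q,\ \ell(P)\le\ell(Q)}}\Bigl(\frac{\ell(P)}{\ell(Q)}\Bigr)^{s/2}.
\]
A given $P$ lies in $9Q$ for at most $9^N$ cubes $Q$ of each size, and there are fewer than $k$ branching cubes. Hence $\sum_Qw_Q\lesssim k$. By \eqref{eq:Schur} and \eqref{eq:trace},
\[
\Bigl\|\sum_{w_Q\le1}S_Q\Bigr\|\lesssim t,\qquad
\Bigl\|\sum_{w_Q>1}S_Q\Bigr\|_1\lesssim t\sum_Qw_Q\lesssim tk .
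\]
So $T$ is the sum of an operator of norm $\lesssim t$ and an operator of trace norm $\lesssim tk$. This gives the first inequality in \eqref{eq:main}.
\end{proof}

The second inequality limits the rate at which the concentration numbers can decay. What matters below is that the exponent is less than one.

\begin{corollary}\label{cor:regular}
For $\mu=V\,dx$ with $V\ge0$ locally bounded, and integers $k,M\ge1$,
\[
z_k(\mu)\lesssim M^{3/4}z_{Mk}(\mu).
\]
\end{corollary}

\begin{proof}
Let $E_1,\dots,E_k$ be bounded disjoint sets with $Z_\mu(E_i)>t$. Lemmas \ref{lem:norm} and \ref{lem:main}, applied to the operators $R_j$ in $L^2(\mu|_{E_i})$, give
\[
t\lesssim\Phi_\mu(E_i)\lesssim M^{3/4}z_M(\mu|_{E_i}).
\]
So each $E_i$ contains $M$ disjoint sets on which $Z_\mu\gtrsim M^{-3/4}t$.
\end{proof}

\subsection{Eigenvalue estimates}

\begin{proposition}\label{prop:abstract}
Let $\mu$ be admissible. Let $T$ be self-adjoint, satisfy Condition \ref{cond}, and satisfy
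\begin{equation}\label{eq:lower}
e_1(\one_FT\one_F)\ge A^{-1}\Phi_\mu(F)\qquad\text{for all sets }F .
\end{equation}
Then $e_k(T)\simeq z_k(\mu)$ for all $k$, with constants depending only on $N$ and $A$.
\end{proposition}

\begin{proof}
\textbf{The upper bound.} By Lemma \ref{lem:main},
\[
k\,e_k(T)\le\sum_{j\le k}e_j(T)\le C_1k\,z_k(\mu).
\]

\textbf{The lower bound.} Let $E_1,\dots,E_{Mk}$ be disjoint sets with $Z_\mu(E_i)>0$. By \eqref{eq:lower} and Lemma \ref{lem:norm}, there are unit vectors $f_i$ supported in $E_i$ with $\langle Tf_i,f_i\rangle\gtrsim Z_\mu(E_i)$. They are orthonormal. Hence \eqref{eq:KyFan} and Corollary \ref{cor:regular} give
\[
\sum_{j\le Mk}e_j(T)\ge c\,Mk\,z_{Mk}(\mu)\ge c_1M^{1/4}k\,z_k(\mu).
\]
The left-hand side is at most $C_1k\,z_k(\mu)+Mk\,e_k(T)$. Fix $M$ with $c_1M^{1/4}\ge2C_1$. Then $e_k(T)\ge C_1M^{-1}z_k(\mu)$.
\end{proof}

For the Euclidean kernel, \eqref{eq:lower} follows from the Clifford relations.

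\begin{lemma}\label{lem:sign}
Let $\mu$ be admissible and let $T$ have the kernel $\Gamma(x-y)$. Then $e_1(\pm\one_FT\one_F)\gtrsim\Phi_\mu(F)$ for both signs.
\end{lemma}

\begin{proof}
We work in $L^2(\mu|_F)$, where $T=ic\sum_j\alpha_jR_j$ with $c=|S^{N-1}|^{-1}$. The operator $T_j=ic\,\alpha_jR_j$ equals $\frac12(T+\alpha_jT\alpha_j)$, so $e_1(\pm T_j)\le e_1(\pm T)$. For $l\ne j$ we have $\alpha_lT_j\alpha_l=-T_j$. Thus the spectrum of $T_j$ is symmetric, and $e_1(\pm T_j)=c\|R_j\|$.
\end{proof}

We can now prove the first of the main results.

\begin{theorem}\label{thm:sphere}
There is a constant $C$, depending only on $N$, with the following property. Let $g$ be conformal to the round metric on $S^N$, and let $g=V^2|dx|^2$ in stereographic coordinates. Then
\[
C^{-1}z_k(V\,dx)\le\frac1{|\lambda_{\pm k}(g)|}\le C\,z_k(V\,dx),\qquad k\ge1 .
\]
For $N=2$ this applies to every Riemannian metric on the sphere.
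\end{theorem}

\begin{proof}
Let $T$ be the operator of Proposition \ref{prop:sphere}, and let $T^{(r)}$ be its compression to $B(0,r)$. By Lemma \ref{lem:sign}, Proposition \ref{prop:abstract} applies to $\pm T^{(r)}$ with $A$ depending only on $N$. Since $T$ is compact, $T^{(r)}\to T$ in norm as $r\to\infty$. We pass to the limit using \eqref{eq:restrict}. The last statement is the uniformization theorem.
\end{proof}

\begin{remark}
For $N=2$ one may replace $\Ec(\nu)$ in the definition of $Z_\mu$ by the Menger curvature $c^2(\nu)=\iiint\varrho(x,y,z)^{-2}\,d\nu(x)\,d\nu(y)\,d\nu(z)$, where $\varrho$ is the circumradius. Indeed, by \cite{AT}, the two quantities become comparable after adding $\theta(\nu)^2\nu(\R^2)$ to each. By \eqref{eq:thetaZ} and \eqref{eq:pigeon}, the numbers $z_k$ then change by bounded factors only.
\end{remark}

For a general manifold $(X,g_0)$, fix finitely many charts $\varphi_a:U_a\to\R^N$, each onto $\R^N$, such that the preimages $X_a$ of the open unit ball $B$ cover $X$. For $g=V^2g_0$, let $\mu_a$ be the image under $\varphi_a$ of the measure $V\,dv_0|_{X_a}$, and set
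\[
z_k(g)=\max_az_k(\mu_a).
\]

\begin{theorem}\label{thm:general}
There is a constant $C$, depending only on $(X,g_0)$, the spin structure and the charts, such that for every metric $g$ conformal to $g_0$,
\[
C^{-1}z_k(g)\le\frac1{|\lambda_{\pm k}(g)|}\le C\,z_k(g),\qquad k\ge1 .
\]
\end{theorem}

\begin{proof}
In this proof constants may depend on the data listed in the statement. Let $T_a$ be the compression of $T_g$ to $X_a$, viewed as an operator in $L^2(\mu_a)$. We first show that $\pm T_a$ satisfy the hypotheses of Proposition \ref{prop:abstract}. Write $\mu=\mu_a$ and let $F\subset B$.

\textbf{Condition \ref{cond}.} Multiply $G$, in both variables, by a compactly supported cut-off equal to $1$ on $B$. This does not change $T_a$, and the derivative bounds follow from \eqref{eq:Green}. By Schur's test and Lemma \ref{lem:norm}, the remainder in \eqref{eq:Green} defines an operator in $L^2(\mu|_F)$ of norm at most a constant times
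\begin{equation}\label{eq:remainder}
\sup_{x\in F}\int_F|x-y|^{\frac32-N}d\mu(y)\lesssim(\diam F)^{1/2}\,\theta(\mu|_F)\lesssim(\diam F)^{1/2}\,\Phi_\mu(F).
\end{equation}
For the main term, multiply $\Gamma(L(x)z)$ by a cut-off in $x$ and expand it in a Fourier series in $x$. For $x\in B$ this gives
\begin{equation}\label{eq:series}
\Gamma(L(x)z)=\sum_{n\in\mathbb Z^N}c_n\,e^{in\cdot x}H_n(z),\qquad\sum_n|c_n|\lesssim1,
\end{equation}
where the entries of $H_n$ are standard odd kernels. By Lemma \ref{lem:norm}, $\|\one_FT_a\one_F\|\lesssim\Phi_\mu(F)$.

\textbf{Inequality \eqref{eq:lower}.} Let $\mu(F)>0$ and $0<\varepsilon<1$. By Lemma \ref{lem:subadd} there is a set $F'\subset F$ with $\diam F'\le\varepsilon$ and $\Phi_\mu(F')\ge c(\varepsilon)\Phi_\mu(F)$. Fix $x_0\in F'$, put $L_0=L(x_0)$, and let $T^0$ be the operator with kernel $\Gamma(L_0(x-y))$ in $L^2(\mu|_{F'})$.

We expand the difference $\Gamma(L(x)z)-\Gamma(L_0z)$ as in \eqref{eq:series}, but in the variable $(x-x_0)/\varepsilon$. All the bounds then gain a factor $\varepsilon$, so that $\sum|c_n|\lesssim\varepsilon$. Together with \eqref{eq:remainder} this gives
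\begin{equation}\label{eq:freeze}
\|\one_{F'}T_a\one_{F'}-T^0\|\le C_2\,\varepsilon^{1/2}\,\Phi_\mu(F').
\end{equation}

Let $\nu$ be the image of $\mu|_{F'}$ under $L_0$. This change of variables turns $T^0$ into the operator with kernel $\Gamma(x-y)$ in $L^2(\nu)$. It turns the Riesz transform in $L^2(\mu|_{F'})$ into the operator in $L^2(\nu)$ with the odd kernel $L_0^{-1}z/|L_0^{-1}z|^N$, $z=x-y$. Lemmas \ref{lem:sign} and \ref{lem:norm} therefore give
\[
e_1(\pm T^0)\ge c\,\Phi_\nu(\R^N)\ge c_2\,\Phi_\mu(F').
\]
The constants $c_2$ and $C_2$ do not depend on $\varepsilon$. Choosing $C_2\varepsilon^{1/2}\le c_2/2$ in \eqref{eq:freeze}, we obtain \eqref{eq:lower} for $\pm T_a$.

\textbf{Conclusion.} By Proposition \ref{prop:abstract}, $e_k(\pm T_g)\ge\max_ae_k(\pm T_a)\gtrsim z_k(g)$. For the opposite bound, take a smooth partition of unity $\{\chi_a\}$ with $\chi_a$ compactly supported in $X_a$, and write
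\[
T_g=\sum_a\chi_aT_a+\sum_a\chi_aT_g\one_{X\setminus X_a}.
\]
In the second sum, each kernel is a fixed smooth kernel times an indicator function of $y$. Expanding the smooth kernel in local Fourier series shows that the trace norm of this sum is
\[
\lesssim\int_XV\,dv_0\lesssim z_1(g)\lesssim k\,z_k(g),
\]
where we used Corollary \ref{cor:regular}. Applying Lemma \ref{lem:main} to the first sum, we get $\sum_{j\le k}s_j(T_g)\lesssim k\,z_k(g)$. Thus $e_k(\pm T_g)\simeq z_k(g)$. Finally, $z_{k+h}(g)\ge z_{(1+h)k}(g)\gtrsim z_k(g)$, and Proposition \ref{prop:reduction} finishes the proof.
\end{proof}

The numbers $z_k(g)$ involve neither a sign nor a spin structure. Hence we have the following.

\begin{corollary}
Uniformly in $k$ and in the metric $g$ of a fixed conformal class, $\lambda_k(g)\simeq|\lambda_{-k}(g)|$. In the same sense, the numbers $\lambda_k(g)$ for any two spin structures are comparable.
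\end{corollary}

\section{Distortion estimates on the two-sphere}

\subsection{General estimates}
For a metric $g$ on $S^2$ we define the scale invariant numbers
\[
\Lambda_k(g)=\lambda_k(g)\Bigl(\frac{\Area(g)}k\Bigr)^{1/2}.
\]
By Theorem \ref{thm:sphere}, Corollary \ref{cor:LN} and \eqref{eq:restrict}, they are bounded below by an absolute positive constant. The spectrum is symmetric in dimension two, so it suffices to consider positive eigenvalues.

\begin{theorem}\label{thm:distortion}
For every $K>1$ there is a constant $C_K$ such that any two Riemannian metrics on $S^2$ with $K^{-1}g\le g'\le Kg$ satisfy
\begin{equation}\label{eq:distortion}
C_K^{-1}\,\Lambda_k(g)^{1/K}\le\Lambda_k(g')\le C_K\,\Lambda_k(g)^{K},\qquad k\ge1 .
\end{equation}
For every $K>1$ and every $k$, the exponent $1/K$ cannot be increased and the exponent $K$ cannot be decreased.
\end{theorem}

In this subsection constants may depend on $K$. We use two properties of a $K$-quasiconformal map $\phi:\C\to\C$. First, it is quasisymmetric \cite[Chapter 3]{AIM}. In particular,
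\begin{equation}\label{eq:qs}
|x-x_0|\le5|x_1-x_0|\quad\Longrightarrow\quad|\phi(x)-\phi(x_0)|\lesssim|\phi(x_1)-\phi(x_0)| .
\end{equation}
Second, it satisfies Astala's area distortion theorem \cite{As}, \cite[Section 13.1]{AIM}: for every disc $B$ and every $E\subset B$,
\begin{equation}\label{eq:Astala}
\frac{|\phi(E)|}{|\phi(B)|}\lesssim\Bigl(\frac{|E|}{|B|}\Bigr)^{1/K}.
\end{equation}
Area distortion was combined with Wolff-type energies earlier, in the study of analytic capacity \cite{TU}. We need the following statement about weights.

\begin{lemma}\label{lem:qc}
Let $\phi$ be a $K$-quasiconformal diffeomorphism of $\C$ with Jacobian $J$, where $K>1$. Let $V\,dx$ and $W\,dx$ be admissible measures with $(W\circ\phi)^2J\le V^2$. Then
\[
z_1(W\,dx)\lesssim\theta(V\,dx)^{1/K}\,\|V\|_{L^2}^{1-1/K}.
\]
\end{lemma}

\begin{proof}
Put $\vartheta=\theta(V\,dx)$ and $q=\frac12+\frac1{2K}$, so that $\frac12<q<1$. Let $Q$ be a square and $\Omega=\phi^{-1}(Q)$. Let $B$ be a disc centred in $\Omega$ of radius $r=2\diam\Omega$. By \eqref{eq:qs}, $|\phi(B)|\lesssim\ell(Q)^2$. Set
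\[
m_1=\int_\Omega V\,dx\le\vartheta r,\qquad m_2=\int_\Omega V^2dx,\qquad\Omega_\tau=\Omega\cap\{V>\tau\}.
\]
The layer-cake formula, the Cauchy--Schwarz inequality and \eqref{eq:Astala} give
\[
\int_QW\,dx\le\int_\Omega VJ^{1/2}dx\le\int_0^\infty|\Omega_\tau|^{1/2}|\phi(\Omega_\tau)|^{1/2}\,d\tau
\lesssim\frac{\ell(Q)}{r^{1/K}}\int_0^\infty|\Omega_\tau|^q\,d\tau .
\]
If $m_1=0$, this vanishes. Otherwise we use $|\Omega_\tau|\le\min\{m_1/\tau,m_2/\tau^2\}$ and split the last integral at $\tau=m_2/m_1$. It is $\lesssim m_1^{2q-1}m_2^{1-q}$. Since $2q-1=1/K$, we obtain
\[
\int_QW\,dx\lesssim\vartheta^{1/K}\,m_2^{1-q}\,\ell(Q).
\]
Let $p$ be the normalized image of $V^2dx$ under $\phi$, so that $m_2=\|V\|_{L^2}^2\,p(Q)$. Lemma \ref{lem:Wolff} applies to $W\,dx$ with $\omega(t)=C\vartheta^{1/K}\|V\|_{L^2}^{1-1/K}\,t^{1-q}$, and gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:distortion}]
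Scale both metrics so that $\Area(g)=1$; then $\Area(g')\simeq1$. Uniformize each metric, preserving the orientation and sending the same point of $S^2$ to infinity. Then $g=V^2|dx|^2$ and $g'=W^2|dy|^2$, and the transition map $y=\phi(x)$ is a diffeomorphism of $\C$. The ratio of $g'$-length to $g$-length lies between $K^{-1/2}$ and $K^{1/2}$. Hence $\phi$ is $K$-quasiconformal and $(W\circ\phi)^2J\le KV^2$. Write $\mu=V\,dx$ and $\mu'=W\,dy$.

Let $E_1',\dots,E'_{2k}$ be bounded disjoint sets with $Z_{\mu'}(E_i')>t$, and let $E_i=\phi^{-1}(E_i')$. At least $k$ of the sets $E_i$ satisfy $\int_{E_i}V^2dx\le1/k$. By \eqref{eq:thetaZ} and \eqref{eq:pigeon}, one of these also satisfies $\theta(\mu|_{E_i})\le2z_k(\mu)$. Lemma \ref{lem:qc}, applied to $V\one_{E_i}$ and $K^{-1/2}W\one_{E_i'}$, gives
\[
t\lesssim z_k(\mu)^{1/K}\,k^{-\frac12+\frac1{2K}} .
\]
So the same bound holds for $z_{2k}(\mu')$ and, by Corollary \ref{cor:regular}, for $z_k(\mu')$. That is,
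\[
\sqrt k\,z_k(\mu')\lesssim\bigl(\sqrt k\,z_k(\mu)\bigr)^{1/K}.
\]
By Theorem \ref{thm:sphere} this is the left inequality in \eqref{eq:distortion}. The right one follows by exchanging $g$ and $g'$.
\end{proof}

\subsection{Sharpness of the exponents}
The following example completes the proof of Theorem \ref{thm:distortion}. It uses many copies of the radial stretching, the classical extremal map for \eqref{eq:Astala}.

\begin{example}\label{ex:sharp}
For every $K>1$, $k\ge1$ and $0<\sigma<1/16$ there are smooth metrics $g,g'$ on $S^2$, with the same area form and with $K^{-1}g\le g'\le Kg$, such that
\[
\Lambda_k(g)\gtrsim\sigma^{-1},\qquad\Lambda_k(g')\lesssim\sigma^{-1/K}.
\]
The constants are absolute.
\end{example}

\begin{proof}
Choose a smooth function $\rho>0$ on $(0,\infty)$ such that $\rho(r)=r$ for $r\ge3/4$ and $1/K\le r\rho'/\rho\le1$. We require that $r\rho'/\rho=1$ on $(0,2\sigma]$ and $r\rho'/\rho=1/K$ on $[4\sigma,1/2]$. The map $f(x)=\rho(|x|)\,x/|x|$ is a $K$-quasiconformal diffeomorphism. On $B(0,2\sigma)$ it is multiplication by a number $\kappa\simeq\sigma^{1/K-1}$.

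Divide the unit square into $n^2$ equal squares with centres $c_i$, taking $n$ so large that $d=1/(2n)\le\sigma k^{-1/2}$. Put $\phi(x)=c_i+d\,f((x-c_i)/d)$ on $B(c_i,d)$ and $\phi(x)=x$ elsewhere. Let $J$ be the Jacobian of $\phi$. Fix a smooth function $\eta$ with $\one_{B(0,1)}\le\eta\le\one_{B(0,2)}$, and define
\[
V_1(x)=\frac1\sigma\sum_i\eta\Bigl(\frac{x-c_i}{\sigma d}\Bigr),\qquad
V=V_1+\frac{d}{1+|x|^2},\qquad W=(VJ^{-1/2})\circ\phi^{-1}.
\]
The metrics $g=V^2|dx|^2$ and $g'=\phi^*(W^2|dy|^2)$ extend smoothly to $S^2$. They have the same area form, and their area is $\simeq1$. The eigenvalues of $g'$ relative to $g$ are the two ratios of the singular values of $d\phi$, so they lie in $[1/K,K]$.

Integrating over the discs $B(c_i,\sigma d)$, we find
\[
\int_{[0,1)^2}W\,dy=\int_{[0,1)^2}VJ^{1/2}dx\gtrsim\sigma\kappa\simeq\sigma^{1/K}.
\]
By \eqref{eq:mass} and \eqref{eq:restrict}, $z_k(W\,dy)\gtrsim\sigma^{1/K}k^{-1/2}$. Theorem \ref{thm:sphere} gives the bound for $g'$.

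Now let $\mu=V\,dx$. Each summand of $V_1$ has mass $\simeq\sigma d^2$, and its integral against $|x-y|^{-1}dy$ is $\lesssim d$ for every $x$. The latter bound also holds for $V-V_1$. We estimate separately the boundedly many summands with $|c_i-x|\le2d$, the remaining part of $V_1$ in $B(x,r)$, and the part outside $B(x,r)$. By Lemma \ref{lem:norm} and Schur's test, for every bounded $E$ and every $r\ge d$,
\[
Z_\mu(E)\lesssim\sup_x\int_E\frac{V(y)\,dy}{|x-y|}\lesssim d+\sigma r+\frac1r\int_EV_1\,dy .
\]
Among $k$ disjoint sets there is one with $\int_EV_1\,dy\lesssim\sigma/k$. Taking $r=k^{-1/2}$ gives $z_k(\mu)\lesssim\sigma k^{-1/2}$, and Theorem \ref{thm:sphere} gives the bound for $g$.
\end{proof}

\section{Comparison with preceding results}

\subsection{Volume estimates}
In this subsection $g=V^2g_0$, norms and balls are taken with respect to $g_0$, and constants depend on $(X,g_0)$ and the spin structure.

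\begin{corollary}\label{cor:volume}
For all $k\ge1$,
\[
\frac{k^{1/N}}{\|V\|_{L^N}}\lesssim|\lambda_{\pm k}(g)|\lesssim\frac{k^{1/N}}{\|V\|_{L^1}} .
\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:general} with Corollary \ref{cor:LN} and \eqref{eq:mass}.
\end{proof}

Since $\|V\|_{L^N}^N=\Vol(g)$, the left inequality recovers, up to the constant, the bounds of \cite{Lo}, \cite{Am}, \cite{Ba1}. For general $k$ it can also be deduced from Cwikel's estimate \cite{Cw}. The right inequality replaces N.~Korevaar's bound for the Laplacian \cite{Ko}, whose literal analogue fails by \cite{AJ}. The $L^1$ norm is optimal in general: the metrics $g$ of Example \ref{ex:sharp}, with $k=1$, satisfy $\lambda_1(g)\|V\|_{L^p}\gtrsim\sigma^{2/p-2}$, which is unbounded for every $p>1$.

The theorem of \cite{AJ} is proved by constructing a particular sequence of metrics. We can describe all such sequences. Put
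\[
\theta(g)=\sup_{x\in X,\ r>0}\ r^{1-N}\int_{B(x,r)}V\,dv_0 .
\]

\begin{corollary}\label{cor:AJ}
For every metric $g$ conformal to $g_0$,
\begin{equation}\label{eq:log}
\theta(g)\lesssim\frac1{\lambda_1(g)}\lesssim\theta(g)\,\log^{1/2}\Bigl(2+\frac{\Vol(g)^{1/N}}{\theta(g)}\Bigr).
\end{equation}
In particular, for metrics $g_n$ of unit volume in the class, $\lambda_1(g_n)\to\infty$ if and only if $\theta(g_n)\to0$.
\end{corollary}

\begin{proof}
We have $\theta(g)\simeq\max_a\theta(\mu_a)$. Apply Theorem \ref{thm:general}, \eqref{eq:thetaZ} and Corollary \ref{cor:LN}.
\end{proof}

The four-corner Cantor set of Garnett and Ivanov, see \cite{To}, shows that the logarithm is needed. Consequently the flatness term cannot be dropped from the definition of $Z_\mu$.

\begin{example}
There are metrics $g_n$ in the round class on $S^2$ with $\theta(g_n)\simeq1$, $\Area(g_n)\simeq4^n$ and $\lambda_1(g_n)\simeq n^{-1/2}$.
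\end{example}

\begin{proof}
Let $F_n$ be the $n$-th generation of the four-corner set, a union of $4^n$ squares of side $4^{-n}$. Let $V_n=4^n\one_{F_n}$ and $\mu=V_n\,dx$. Then $\mu(F_n)=1$, $\theta(\mu)\simeq1$ and $\|V_n\|_{L^2}^2=4^n$.

For $x\in F_n$ and $8\cdot4^{-n}\le r\le1$, the disc $B(x,r)$ contains a square of an earlier generation, of side $\simeq r$. Every line is at distance $\gtrsim r$ from one of its four corner squares. So $\beta_\mu(x,r)\simeq\theta_\mu(x,r)\simeq1$, and $z_1(\mu)\gtrsim\sqrt n$.

Now mollify $V_n$ and add a small multiple of $(1+|x|^2)^{-1}$. This gives the factor of a smooth metric $g_n$ in stereographic coordinates. The quantity $\theta(V\,dx)$ and the norm of the Riesz transform in $L^2(V\,dx)$ depend continuously on $V\in L^2$, by the H\"older and Hardy--Littlewood--Sobolev inequalities. For a close enough approximation, Lemma \ref{lem:norm} and Theorem \ref{thm:sphere} therefore give $\lambda_1(g_n)\lesssim n^{-1/2}$. The reverse bound is \eqref{eq:log}.
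\end{proof}

\subsection{Metric invariants}
On the two-sphere, B\"ar's inequality \cite{Ba2} states that $\lambda_1(g)\le1/\operatorname{Rad}(g)$. The hyperspherical radius $\operatorname{Rad}(g)$ is the supremum of the radii of round spheres onto which $(S^2,g)$ has a $1$-Lipschitz map of non-zero degree. One may ask whether this inequality can be reversed up to a constant, or whether another quantity of this kind can replace $z_1$. The answer is negative.

\begin{corollary}
Let $I$ be a positive function of Riemannian metrics on $S^2$. Suppose that for some $K>1$ and $A\ge1$ one has $I(g')\le A\,I(g)$ whenever $K^{-1}g\le g'\le Kg$. Then there is no $k$ for which $\lambda_k(g)$ is comparable with $I(g)$ uniformly in $g$. In particular, $\inf_g\lambda_1(g)\operatorname{Rad}(g)=0$.
\end{corollary}

\begin{proof}
In Example \ref{ex:sharp}, $\lambda_k(g)/\lambda_k(g')\gtrsim\sigma^{1/K-1}\to\infty$ as $\sigma\to0$, while $I(g)/I(g')\le A$. For the last statement take $I=1/\operatorname{Rad}$ and use B\"ar's inequality.
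\end{proof}

The corollary covers the Cheeger constant, the reciprocals of the diameter, the Urysohn width and the filling radius, and the square roots of Laplace eigenvalues. This explains why the quantity in Theorem \ref{thm:sphere} is defined through the conformal structure, and not through lengths and areas alone.

\end{document}
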